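\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Effective diffusivity in periodic KPZ]{A short proof of the effective diffusivity formula in periodic KPZ}
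\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The endpoint of the continuum directed polymer in a spatially periodic white noise is asymptotically Gaussian, and Gu and Komorowski expressed the limiting variance through three independent Brownian bridges. We give a short proof of their formula. The quenched mean of the endpoint stays within distance $3$ of a martingale whose variance is exactly linear in time. The martingale property and the stationary law that determines this variance both come from one Gaussian integration by parts, in which the test functions are mollified and the noise is left white. The computation uses no Clark-Ocone formula, mixing estimate, singular diffusion or discrete approximation, and it does not assume that the Brownian bridge is invariant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\xi$ be a spacetime white noise on $\R_+\times\bT$, where $\bT=\R/\Z$, and regard it as a field on $\R_+\times\R$ with period $1$ in space. For $\beta>0$, let $\cZ_t(x,y)$ be the propagator of the stochastic heat equation (SHE), understood in the It\^o-Walsh sense:
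\begin{equation}\label{e.she}
\partial_t \cZ_t(x,y)=\tfrac12\Delta_x \cZ_t(x,y)+\beta \cZ_t(x,y)\xi(t,x),\qquad \cZ_0(x,y)=\delta(x-y).
\end{equation}
The endpoint of the directed polymer started at the origin has quenched density and quenched mean
\[
\rho(t,x)=\frac{\cZ_t(x,0)}{\int_\R \cZ_t(x',0)dx'},\qquad X_t=\int_\R x\rho(t,x)dx.
\]
Write $\EE$ for the expectation over $\xi$. Gu and Komorowski \cite{GK23} proved that the annealed law of the endpoint, divided by $\sqrt t$, converges to a centered Gaussian. Its variance $\sigma^2(\beta)$ is called the effective diffusivity. By \cite[Eq. (3.21), Proposition 5.1, Lemma 5.3]{GK23}, it equals $\lim_{t\to\infty} t^{-1}\EE\int_\R x^2\rho(t,x)dx$, and $\EE\int_\R(x-X_t)^2\rho(t,x)dx=t$. Thus
\begin{equation}\label{e.reduction}
\sigma^2(\beta)=1+\lim_{t\to\infty}\frac{\EE X_t^2}{t}.
\end{equation}

In a later paper \cite{GK24}, they took \eqref{e.reduction} as their starting point and evaluated the limit. We give a new proof of their result, together with a bound at finite times.

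\begin{theorem}\label{t.main}
Let $W_1,W_2,W_3$ be independent standard Brownian bridges on $[0,1]$, vanishing at both ends. For every $\beta>0$,
\begin{equation}\label{e.formula}
\sigma^2(\beta)=1+\beta^2\E_{W_1}\E_{W_3}\big[\cA(\beta,W_1,W_3)^2\big],
\end{equation}
where
\[
\begin{aligned}
\cA(\beta,W_1,W_3)&=\int_0^1 \Xi(\beta,y,W_1)\int_0^y\left(\frac{e^{\beta W_1(z)+\beta W_3(z)}}{\int_{\bT}e^{\beta W_1(z')+\beta W_3(z')}dz'}-1\right)dz\,dy,\\
\Xi(\beta,y,W_1)&=\E_{W_2}\left[\frac{e^{\beta W_2(y)-\beta W_1(y)}}{\big(\int_{\bT}e^{\beta W_2(y')-\beta W_1(y')}dy'\big)^2}\right].
\end{aligned}
\]
Moreover, for all $t>0$ and $\beta>0$,
\begin{equation}\label{e.finite}
\Big|\sqrt{\EE X_t^2}-\sqrt{t\beta^2\,\E_{W_1}\E_{W_3}[\cA^2]}\Big|\leq 3.
\end{equation}
\end{theorem}

Apart from \eqref{e.reduction}, the only results on the model that we quote are the basic properties of the SHE listed in Section~\ref{s.duality}.

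\subsection{Motivation}
Brunet \cite{Bru03} used the replica method to predict how $\sigma^2(\beta)$ is related to the variance of the free energy and how it grows with $\beta$. By scaling, large $\beta$ corresponds to a large torus, so this growth is tied to the superdiffusivity of the polymer on the line. Formula \eqref{e.formula} turns these predictions into questions about Brownian bridges, and one would like a direct explanation of why the bridges appear. The proof below gives one. It also yields the error bound \eqref{e.finite}, which is uniform in $\beta$.

\subsection{Context}
The proof in \cite{GK24} has four parts. The Clark-Ocone formula writes $X_t$ as a stochastic integral. Exponential mixing of a Markov chain of winding numbers replaces the integrand by a stationary one. The time reversal symmetry of the stochastic Burgers equation suggests the law of that integrand, and the theory of diffusions with distributional drift \cite{CC18,DD16} justifies it. We keep the objects introduced there, namely the corrector $\phi$, the density $g=1+\nabla\phi$ and the integrand, and we arrive at the same joint law. All four parts of the argument are replaced.

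Corwin, Gu and Sorensen \cite{CGS26} found the jointly invariant measures of the periodic KPZ equation for any finite set of slopes. They use a periodic Pitman transform for a semi-discrete model, followed by a scaling limit. Formally, Proposition~\ref{p.stationary} below is their theorem for two slopes that merge. We prove it directly, and in particular we reprove the invariance of the Brownian bridge, for which see \cite{BG97,FQ15}.

Several ideas used here have appeared elsewhere. Gu and Quastel \cite{GQ24} proved Brownian invariance on the line by Gaussian integration by parts; see also \cite{BL26} for the open equation. They mollify the noise and estimate an error involving two polymer paths, a step that does not arise here. Averaging against an independent bridge is how the fluctuations of the free energy are treated in \cite{DGK23,GKsurvey}. The function $Zg$ below is a Wronskian of two solutions divided by one of them, that is, a Darboux transform, as in \cite{OW16}. Finally, the symmetrization in Lemma~\ref{l.cubic} is a periodic version of the familiar three-body identity for sign functions in the attractive delta Bose gas.

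\subsection{Sketch of the argument}
Let $Z=e^h$ be a periodic solution of the SHE. Let $\phi(t,x)$ be the quenched mean displacement of the polymer running backward from $(t,x)$. Then $(Z,V)=(Z,\phi Z)$ solves a \emph{linear} system. With $k=h+\log(1+\nabla\phi)$, this system formally reads
\[
\partial_th=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\beta\xi,\qquad
\partial_tk=\tfrac12\Delta k+\Delta h+\tfrac12|\nabla k|^2+\beta\xi.
\]
The linear part preserves a pair of independent bridges, and each quadratic term formally preserves a bridge. So $h$ and $k$ should be independent bridges at stationarity, which accounts for $W_1$ and $W_3$ in \eqref{e.formula}.

These equations are singular, and we never solve them. The linear system is self-dual, so its initial data can be treated as test functions for another solution. For smooth data, the ordinary It\^o formula then applies. We average its drift over mollified bridges and show that the average vanishes in the limit. This proves stationarity. The same fact shows that
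\[
M_t=\E_{W_2}\frac{\int_\bT V(t,x)e^{\beta W_2(x)}dx}{\int_\bT Z(t,x)e^{\beta W_2(x)}dx}
\]
is a martingale, and its bracket gives the second term in \eqref{e.formula}. Lastly, $1+\nabla\phi$ is a probability density, so $\phi$ oscillates by at most $1$. This bound allows us to compare $X_t$ with $M_t$ without any mixing.

\subsection{Organization of the paper}
Section~\ref{s.duality} introduces the linear system and its duality. Section~\ref{s.ibp} contains the Gaussian computation, which is applied twice in Section~\ref{s.martingale}. The theorem is proved in Section~\ref{s.variance}.

\subsection{Notations}
(i) Functions on $\bT$, including bridges, are identified with periodic functions on $\R$. We write $\la f,g\ra=\int_\bT fg$, and $\|\cdot\|$ is the supremum norm. A prime on a function denotes its spatial derivative.

(ii) $G_t$ is the heat kernel on $\bT$ associated with $\frac12\Delta$.

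(iii) $S$ is the sawtooth function on $\bT$, with $S(x)=\frac12-x$ on $(0,1)$ and $S(0)=0$. It is odd, and $S'=\delta-1$. The smoothed function $S_\eps=G_\eps\star S$ is odd and bounded by $\frac12$. It converges to $S$ at \emph{every} point as $\eps\to0$.

(iv) $\E_{W_i}$ is the expectation over $W_i$. All bridges are independent of each other and of $\xi$.

\section{Quenched mean and self-duality}\label{s.duality}

This section sets up the linear system that carries the quenched mean. We use the following standard properties of \eqref{e.she}. See \cite{Wal86,BC95,DK14} for the solution theory, \cite{Mue91} for positivity, and \cite{GK23,CGS26} for the periodic setting.
\begin{itemize}
\item[(a)] For $t>0$, $\cZ_t(x,y)$ is positive and continuous in $(x,y)$. Its mean is the heat kernel on $\R$, and $\cZ_t(x+1,y+1)=\cZ_t(x,y)$.
\item[(b)] For fixed $t>0$, the fields $\{\cZ_t(x,y)\}_{x,y}$ and $\{\cZ_t(y,x)\}_{x,y}$ have the same law. This follows by reversing time in the chaos expansion.
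\item[(c)] If $Y_0$ is continuous with at most linear growth, then $\int_\R\cZ_t(x,y)Y_0(y)dy$ has a version that is continuous on $[0,\infty)\times\R$ and solves the SHE weakly with data $Y_0$. If $Y_0$ is periodic and positive, this version is positive everywhere.
\end{itemize}

A \emph{state} is a pair $U=(Z,V)\in C(\bT)^2$ with $Z>0$. Its \emph{size} is $\|Z\|+\|1/Z\|+\|V\|$. The \emph{solution} started from a state $U_0$ is $U_t=(Z_t,V_t)$, where
\begin{equation}\label{e.solution}
\begin{aligned}
Z_t(x)&=\int_\R\cZ_t(x,y)Z_0(y)dy,\\
V_t(x)&=\int_\R\cZ_t(x,y)\big[V_0(y)+(y-x)Z_0(y)\big]dy.
\end{aligned}
\end{equation}
We write $h_t=\log Z_t$ and $\phi_t=V_t/Z_t$. By (a) and (c), $U_t$ is a state whose size is continuous in $t$. Both $Z_t$ and $V_t+xZ_t$ solve the SHE on $\R$. Hence, for $f\in C^\infty(\bT)$,
\begin{equation}\label{e.weak}
\begin{aligned}
d\la Z_t,f\ra&=\tfrac12\la Z_t,f''\ra dt+\beta\la Z_tf,\xi(t,\cdot)\ra dt,\\
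d\la V_t,f\ra&=\big(\tfrac12\la V_t,f''\ra-\la Z_t,f'\ra\big)dt+\beta\la V_tf,\xi(t,\cdot)\ra dt.
\end{aligned}
\end{equation}
The last term in each line denotes an It\^o-Walsh differential.

For two pairs of functions, define
\[
[U,U^*]=\big(\la Z,Z^*\ra,\ \la V,Z^*\ra-\la Z,V^*\ra\big)\in\R^2.
\]
For a state $U^*$, let $\hat U^*_t$ be given by \eqref{e.solution} with data $U^*$ and with the transposed kernel $\cZ_t(y,x)$ in place of $\cZ_t(x,y)$.

\begin{lemma}\label{l.duality}
Fix $t>0$. For any states $U_0$ and $U^*$, we have $[U_t,U^*]=[U_0,\hat U_t^*]$ almost surely. Moreover, for any finite family of data $U^*$, the states $\hat U_t^*$ have the same joint law as the solutions $U^*_t$.
\end{lemma}

\begin{proof}
The two components of $[U_t,U^*]$ are the integrals over $(x,y)\in[0,1]\times\R$ of $\cZ_t(x,y)Z^*(x)Z_0(y)$ and of
\[
\cZ_t(x,y)\big\{Z^*(x)V_0(y)-\big[V^*(x)+(x-y)Z^*(x)\big]Z_0(y)\big\}.
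\]
Both integrands are invariant under $(x,y)\mapsto(x+1,y+1)$, so we may integrate over $\R\times[0,1]$ instead. This gives $[U_0,\hat U_t^*]$. The second claim follows from (b).
\end{proof}

\section{Gaussian integration by parts}\label{s.ibp}

We now show that the drift produced by It\^o's formula averages to zero over a pair of bridges. The noise plays no role in this section.

\subsection{Test functionals}
Fix \emph{reference states} $U_0^*,\ldots,U_n^*$ and a smooth function $\Psi:\R^{2n}\to\R$ whose derivatives of orders $1,2,3$ are bounded. The associated \emph{test functional} is
\begin{equation}\label{e.test}
F(U)=\Psi\Big(\Big(\log\frac{p_i}{p_0},\ \frac{q_i}{p_i}-\frac{q_0}{p_0}\Big)_{i=1}^n\Big),\qquad (p_i,q_i)=[U,U_i^*].
\end{equation}
It satisfies
\begin{equation}\label{e.gauge}
F(cZ,cV+c'Z)=F(Z,V),\qquad c>0,\ c'\in\R.
\end{equation}
We also write $F(U)=\Phi(P)$, where
\[
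P=(p_i,q_i)_{i=0}^n=\int_\bT\pi(x)dx,\qquad \pi=(ZZ_i^*,\ VZ_i^*-ZV_i^*)_{i=0}^n.
\]
The first two derivatives of $w\mapsto F((1+w)U)$ at $w=0$ have the continuous kernels
\[
J(x)=\nabla\Phi(P)\cdot\pi(x),\qquad Q(x,y)=\pi(x)\cdot\nabla^2\Phi(P)\pi(y).
\]
For a smooth state $U$, put $\cH U=(\frac12Z'',\frac12V''+Z')$ and
\begin{equation}\label{e.generator}
\cL F(U)=\frac{d}{d\tau}\Big|_{\tau=0}F(U+\tau\cH U)+\frac{\beta^2}{2}\int_\bT Q(x,x)dx.
\end{equation}
No derivative falls on the reference states, which need only be continuous.

For $h,k\in C(\bT)$, define the state
\begin{equation}\label{e.Uhk}
U(h,k)=(e^h,e^h\phi),\qquad \phi=S\star g,\qquad g=\frac{e^{k-h}}{\int_\bT e^{k-h}},
\end{equation}
so that $\phi'=g-1$. Adding constants to $h$ and $k$ only multiplies $U(h,k)$ by a positive number.

Take two further bridges $B,\tilde B$, and let $\E$ be the expectation over them. Set
\[
h^\eps=\beta G_{\eps/2}\star\Big(B-\int_\bT B\Big),\qquad
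k^\eps=\beta G_{\eps/2}\star\Big(\tilde B-\int_\bT \tilde B\Big),\qquad U^\eps=U(h^\eps,k^\eps).
\]
These converge uniformly as $\eps\to0$, and we denote the limits by $h^0,k^0,U^0$. The field $B-\int_\bT B$ is stationary, and its covariance function has derivative $-S$. Therefore
\begin{equation}\label{e.cov}
\E[(h^\eps)'(x)h^\eps(y)]=\beta^2S_\eps(y-x),\qquad
\E[(h^\eps)''(x)h^\eps(y)]=\beta^2(1-G_\eps(y-x)),
\end{equation}
and the same holds for $k^\eps$. The rest of the section proves the following.

\begin{proposition}\label{p.key}
For every test functional $F$, we have $\E\,\cL F(U^\eps)\to0$ as $\eps\to0$. If the reference states have size at most $N$, then $\sup_{\eps>0}|\E\,\cL F(U^\eps)|$ is bounded by a constant depending only on $\beta,\Psi,N$.
\end{proposition}

\subsection{A cancellation in the third derivative}
Let $\lambda$ be the sum of five Lebesgue measures: the one on $\bT^3$, those on the planes $\{x=y\}$, $\{y=z\}$, $\{z=x\}$, and the one on the diagonal $\{x=y=z\}$. We identify the $j$th derivative of a functional on $C(\bT)$ with the signed measure on $\bT^j$ that represents it.

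\begin{lemma}\label{l.cubic}
Let $a:\bT^2\to\R^d$ be bounded and measurable, and put
\[
I(h)=\int_{\bT^2}a(x,y)e^{h(x)-h(y)}dxdy.
\]
Suppose $\Phi$ is smooth near $I(h)$, and let $\mu=D^3(\Phi\circ I)(h)$. Then $|\mu|\leq C\lambda$, where $C$ is a polynomial in $\|a\|e^{2\|h\|}$ and the norms of the first three derivatives of $\Phi$ at $I(h)$. Furthermore,
\begin{equation}\label{e.cubic}
\int_{\bT^3}S(y-x)S(z-x)\,\mu(dx,dy,dz)=0.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
D^jI(h)[u_1,\ldots,u_j]=\int_{\bT^2}a(x,y)e^{h(x)-h(y)}\prod_{l=1}^j\big(u_l(x)-u_l(y)\big)dxdy.
\]
By the chain rule, $\mu$ is a linear combination of components of $DI\otimes DI\otimes DI$, of $D^2I\otimes DI$ in its three arrangements, and of $D^3I$. Expanding the products gives $|\mu|\leq C\lambda$. The first two types put no mass on the diagonal, because $DI$ has a density. In $D^3I$, only the terms $u_1u_2u_3(x)$ and $-u_1u_2u_3(y)$ charge the diagonal, and their total masses are opposite. Thus $\mu(\{x=y=z\})=0$.

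Since $I$ is unchanged when a constant is added to $h$, the two-dimensional marginals of $\mu$ vanish. So $\mu$ annihilates every bounded Borel function of two of the three variables. In particular, $\bT^3$ and the three planes have $\mu$-mass zero. By inclusion-exclusion, so does the set $E$ of triples of distinct points.

Let $s_1=S(y-x)$, $s_2=S(z-y)$ and $s_3=S(x-z)$. On $E$, the fractional parts of $y-x$, $z-y$ and $x-z$ add up to $1$ or $2$, so $s_1+s_2+s_3=\pm\frac12$. Off $E$, the sum is zero because $S$ is odd. Hence
\[
(s_1+s_2+s_3)^2=\tfrac14 1_E.
\]
Integrate this identity against $\mu$. The right side and the three squares $s_l^2$ contribute zero. The three cross terms contribute equally, since $\mu$ is symmetric. Therefore $\int s_1s_3\,d\mu=0$, which is \eqref{e.cubic}.
\end{proof}

\subsection{Proof of Proposition~\ref{p.key}}
Write $F(h,k)=F(U(h,k))$. This functional is unchanged when constants are added to $h$ or $k$. By \eqref{e.gauge}, we may multiply $U(h,k)$ by $\int_\bT e^{k-h}\int_\bT e^{-k}$, which gives
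\begin{equation}\label{e.triple}
F(h,k)=\Phi\Big(\int_{\bT^3}b(x,y)\,e^{h(x)-h(y)}e^{k(y)-k(z)}dxdydz\Big),
\end{equation}
where $b(x,y)=\big(Z_i^*(x),\ Z_i^*(x)S(x-y)-V_i^*(x)\big)_{i=0}^n$. So, as a function of either $h$ or $k$, $F$ has the form required in Lemma~\ref{l.cubic}.

Below, $K$ denotes a random variable of the form $Ce^{C(\|B\|+\|\tilde B\|)}$, where $C$ depends only on $\beta,\Psi,N$. It is integrable and independent of $\eps$. At $(h^\eps,k^\eps)$ we have $1/p_i\leq K$ and $p_i+|q_i|\leq K$, both before and after the rescaling above. Hence $K$ bounds $J$, $Q$, and the total variation norms of the first three derivatives of $F$ in $(h,k)$. This justifies the integrations by parts that follow. We drop the superscript on $h^\eps,k^\eps$.

\emph{Step 1, change of variables.} For small $\tau$, write $U(h,k)+\tau\cH U(h,k)=(e^{h_\tau},e^{h_\tau}\phi_\tau)$. Put $g_\tau=1+\phi_\tau'>0$ and $k_\tau=h_\tau+\log g_\tau$. Then $\phi_\tau-S\star g_\tau$ is constant, so by \eqref{e.gauge} the value of $F$ at this state is $F(h_\tau,k_\tau)$. Denoting $\partial_\tau|_{\tau=0}$ by a dot, we compute
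\[
\dot h=\tfrac12h''+\tfrac12(h')^2,\qquad \dot\phi=\tfrac12g'+h'g,\qquad \dot g=\tfrac12g''+(h'g)'.
\]
Since $(\log g)'=k'-h'$, it follows that
\[
\dot k=\dot h+\dot g/g=\tfrac12k''+h''+\tfrac12(k')^2.
\]
Consequently $\cL F(U^\eps)=L_1+L_2$, with
\[
\begin{aligned}
L_1&=\tfrac12D_hF[h'']+\tfrac12D_kF[k'']+D_kF[h'']+\tfrac{\beta^2}{2}\int_\bT Q(x,x)dx,\\
L_2&=\tfrac12D_hF[(h')^2]+\tfrac12D_kF[(k')^2].
\end{aligned}
\]

\emph{Step 2, linear terms.} Integrate by parts once, using \eqref{e.cov} and the independence of $h$ and $k$. The first three terms of $L_1$ have total expectation
\[
\frac{\beta^2}{2}\,\E\int_{\bT^2}(1-G_\eps(x-y))\,\kappa(dx,dy),\qquad \kappa=(D_h+D_k)^2F.
\]
Since $U(h+w,k+w)=e^wU(h,k)$, the measure $\kappa$ is the second derivative of $w\mapsto F(e^wU^\eps)$ at $0$. That is,
\[
\kappa(dx,dy)=Q(x,y)dxdy+J(x)\delta_x(dy)dx.
\]
By \eqref{e.gauge}, both $\kappa(\bT^2)$ and $\int_\bT J$ vanish. Therefore
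\[
\E L_1=\frac{\beta^2}{2}\,\E\int_{\bT^2}G_\eps(x-y)\big[Q(x,x)-Q(x,y)\big]dxdy.
\]
Here $|Q|\leq K$, and $Q$ converges uniformly to a continuous function as $\eps\to0$. So $\E L_1$ is bounded by $C\,\E K$ and tends to $0$.

\emph{Step 3, quadratic terms.} Let $\Gamma(x)$ be the density of $D_hF$. Then $\int_\bT\Gamma=0$ and $D_h^3F(dx,dy,dz)=dx\,D_h^2\Gamma(x)(dy,dz)$. Integrating by parts twice gives
\[
\E D_hF[(h')^2]=\int_\bT\E[h'(x)^2]\,\E\Gamma(x)dx+\beta^4\,\E\int_{\bT^3}S_\eps(y-x)S_\eps(z-x)\,D_h^3F(dx,dy,dz).
\]
The first term is zero, because $\E[h'(x)^2]$ does not depend on $x$. By Lemma~\ref{l.cubic}, the absolute value of the second is at most
\[
\beta^4\,\E K\int_{\bT^3}\big|S_\eps(y-x)S_\eps(z-x)-S(y-x)S(z-x)\big|\,d\lambda.
\]
This is bounded, and it tends to $0$ because $S_\eps\to S$ boundedly at every point. The term $D_kF[(k')^2]$ is treated in the same way. \qed

\section{Stationarity and a martingale}\label{s.martingale}

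We apply Proposition~\ref{p.key} twice, each time with reference states that evolve with the noise. From now on, $U_t=(Z_t,V_t)$ is the solution started from
\begin{equation}\label{e.data}
U_0=U(-\beta W_1,\beta W_3),\qquad\text{so that}\qquad 1+\phi_0'=\frac{e^{\beta W_1+\beta W_3}}{\int_\bT e^{\beta W_1+\beta W_3}}.
\end{equation}
We include $W_1$ and $W_3$ in the filtration at time $0$.

\subsection{The stationary law}

\begin{proposition}\label{p.stationary}
The law of $(h_t-h_t(0),\ \phi_t-\phi_t(0))$ on $C(\bT)^2$ does not depend on $t$.
\end{proposition}

\begin{proof}
Fix $\Psi\in C_c^\infty(\R^{2n})$ and positive functions $f_0,\ldots,f_n\in C(\bT)$. Let $U_i^*(t)$ be the solution started from $(f_i,0)$, and let $F_t$ be the test functional \eqref{e.test} with these reference states. For a fixed smooth state $U$, \eqref{e.weak} shows that $[U,U_i^*(t)]$ has drift $[\cH U,U_i^*(t)]$. The martingale part of the vector $P$ is $\beta\int_0^t\int_\bT\pi\,\xi\,dxds$. By It\^o's formula,
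\[
dF_t(U)=\cL F_t(U)dt+\beta\la J_t,\xi(t,\cdot)\ra dt,
\]
where $J_t$ is the kernel $J$ of $F_t$ at $U$.

Let $\tau_N$ be the first time that one of the reference states has size at least $N$. Then $\tau_N\to\infty$ almost surely, and $J_t$ is bounded before $\tau_N$. Taking expectations with $U=U^\eps$, we get
\[
\E\,\EE F_{t\wedge\tau_N}(U^\eps)-\E F_0(U^\eps)=\EE\int_0^{t\wedge\tau_N}\E\,\cL F_s(U^\eps)ds.
\]
The right side tends to $0$ as $\eps\to0$, by Proposition~\ref{p.key} and bounded convergence. Since $\Psi$ is bounded, we can let $\eps\to0$ and then $N\to\infty$ on the left. This yields $\E\,\EE F_t(U^0)=\E F_0(U^0)$.

After multiplication by a positive random factor, which does not affect $F_t$, the state $U^0$ has the law of $U_0$. By Lemma~\ref{l.duality}, $F_t(U_0)$ has the law of $F_0(U_t)$. So $F_0(U_t)$ and $F_0(U_0)$ have the same mean. As $\Psi$ is arbitrary, the law of
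\[
\Big(\log\frac{\la Z_t,f_i\ra}{\la Z_t,f_0\ra},\ \frac{\la V_t,f_i\ra}{\la Z_t,f_i\ra}-\frac{\la V_t,f_0\ra}{\la Z_t,f_0\ra}\Big)_{i=1}^n
\]
does not depend on $t$. Take $f_i=G_\delta(\cdot-x_i)$ with $x_0=0$, and let $\delta\to0$. The vector converges to $(h_t(x_i)-h_t(0),\phi_t(x_i)-\phi_t(0))_{i=1}^n$, which proves the claim.
\end{proof}

\subsection{The martingale and its variance}
Define
\begin{equation}\label{e.M}
\varrho_t=\frac{e^{\beta W_2}Z_t}{\la e^{\beta W_2},Z_t\ra},\qquad M_t=\E_{W_2}\la\varrho_t,\phi_t\ra,\qquad
A_t(x)=\E_{W_2}\big[\varrho_t(x)\big(\phi_t(x)-\la\varrho_t,\phi_t\ra\big)\big].
\end{equation}

\begin{proposition}\label{p.martingale}
We have $M_t-M_0=\beta\int_0^t\int_\bT A_s(x)\xi(s,x)dxds$, and
\begin{equation}\label{e.varM}
\E_{W_1}\E_{W_3}\EE\big[(M_t-M_0)^2\big]=t\beta^2\,\E_{W_1}\E_{W_3}[\cA^2]<\infty.
\end{equation}
\end{proposition}

\begin{proof}
For a state $U=(Z,V)$, let $F_t(U)=\la Z,V_t\ra/\la Z,Z_t\ra$. This is the test functional $q_0/p_0-q_1/p_1$ with reference states $(Z_t,0)$ and $(Z_t,V_t)$. Put $\varrho_t^\eps=e^{h^\eps}Z_t/\la e^{h^\eps},Z_t\ra$. The kernel $J$ of $F_t$ at $U^\eps$ is $J_t^\eps=\varrho_t^\eps(\phi_t-\la\varrho_t^\eps,\phi_t\ra)$. Applying \eqref{e.weak} with $f=e^{h^\eps}$ and It\^o's formula, we obtain
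\begin{equation}\label{e.ito}
dF_t(U^\eps)=\big(\cL F_t(U^\eps)-\la\varrho_t^\eps,(h^\eps)'\ra\big)dt+\beta\la J_t^\eps,\xi(t,\cdot)\ra dt.
\end{equation}
The additional drift comes from the term $-\la Z_t,f'\ra$ in \eqref{e.weak}. Its average is zero, since \eqref{e.cov} and the oddness of $S_\eps$ give
\[
\E\la\varrho_t^\eps,(h^\eps)'\ra=\beta^2\,\E\Big[S_\eps(0)-\int_{\bT^2}S_\eps(y-x)\varrho_t^\eps(x)\varrho_t^\eps(y)dxdy\Big]=0.
\]

Stop when the size of $U_t$ is at least $N$. Before that time, $|J_t^\eps|\leq Ce^{C\|B\|}$ with $C=C(\beta,N)$. We may therefore apply $\E$ to \eqref{e.ito} by the stochastic Fubini theorem, and then let $\eps\to0$. The drift vanishes by Proposition~\ref{p.key}, while $\E F_t(U^\eps)\to M_t$ and $\E J_t^\eps\to A_t$ boundedly. Letting $N\to\infty$ proves the stochastic integral representation.

The function $A_s$ depends only on the increments of $h_s$ and $\phi_s$. By Proposition~\ref{p.stationary}, the law of $A_s(x)$ does not depend on $s$. It does not depend on $x$ either, because $W_i(x+\cdot)-W_i(x)$ is again a standard bridge. Finally, \eqref{e.data} gives
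\[
\E_{W_2}[\varrho_0(0)\varrho_0(y)]=\Xi(\beta,y,W_1),\qquad
A_0(0)=-\int_0^1\Xi(\beta,y,W_1)\big(\phi_0(y)-\phi_0(0)\big)dy=-\cA.
\]
We have $|\cA|\leq Ce^{C\|W_1\|}$, so $\cA$ is square integrable. Now \eqref{e.varM} follows from the It\^o isometry.
\end{proof}

\section{The variance of the quenched mean}\label{s.variance}

It remains to pass from the stationary data \eqref{e.data} to the polymer started at the origin.

\begin{lemma}\label{l.compare}
For each $t>0$, we have $|X_t+M_t-M_0|\leq3$ almost surely.
\end{lemma}

\begin{proof}
Since $1+\phi_0'$ is a probability density on $\bT$, the oscillation of $\phi_0$ is at most $1$. By Proposition~\ref{p.stationary}, the same is true of $\phi_t$ almost surely. As $M_s$ is a weighted average of $\phi_s$, it follows that
\begin{equation}\label{e.osc}
\|\phi_0-M_0\|\leq1,\qquad \|\phi_t-M_t\|\leq1.
\end{equation}

We next transfer the oscillation bound to flat data. Let $\phi_t^{h,k}$ be the ratio $V_t/Z_t$ for the solution started from $U(h,k)$, and fix $y$. By \eqref{e.solution} and (a), for almost every realization of the noise, the map
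\[
(h,k)\mapsto|\phi_t^{h,k}(y)-\phi_t^{h,k}(0)|
\]
is continuous on $C(\bT)^2$. We have just seen that it is at most $1$ at $(-\beta W_1,\beta W_3)$ for almost every $(W_1,W_3)$. The zero function lies in the support of the Brownian bridge, so the bound also holds at $(h,k)=(0,0)$. The corresponding state is $U(0,0)=(1,0)$.

Now take $U^*=(1,0)$ in Lemma~\ref{l.duality}, and write $\hat U_t^*=(\hat Z,\hat Z\psi)$, so that
\[
\psi(y)=\frac{\int_\R\cZ_t(x,y)(x-y)dx}{\int_\R\cZ_t(x,y)dx},\qquad \psi(0)=X_t.
\]
By that lemma, $\psi$ has the law of $\phi_t^{0,0}$. Hence, almost surely, $|\psi(y)-X_t|\leq1$ for almost every $y$. The identity $[U_t,U^*]=[U_0,\hat U_t^*]$ gives
\[
\frac{\int_\bT Z_t\phi_t}{\int_\bT Z_t}=\frac{\int_\bT Z_0\hat Z\,(\phi_0-\psi)}{\int_\bT Z_0\hat Z}.
\]
By \eqref{e.osc}, the left side is within $1$ of $M_t$, and the right side is within $2$ of $M_0-X_t$.
\end{proof}

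\begin{proof}[Proof of Theorem~\ref{t.main}]
Lemma~\ref{l.compare}, \eqref{e.varM} and the triangle inequality in $L^2$ give \eqref{e.finite}. Dividing by $\sqrt t$, we find that $\EE X_t^2/t\to\beta^2\E_{W_1}\E_{W_3}[\cA^2]$. Inserting this in \eqref{e.reduction} proves \eqref{e.formula}.
\end{proof}

\end{document}
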